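# A short proof of the Li–Wang sphere theorem for Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that a compact Lagrangian submanifold of $\mathbb C^n$ or $\mathbb{CP}^n$, $n\ge3$, with $S\le 3n^2H^2/(n+\frac32)+2c$ is diffeomorphic to a spherical space form. By completing one square, we show that this hypothesis makes the whole curvature operator nonnegative, with kernel of dimension at most one away from totally geodesic points. After a small conformal change in the Euclidean case, the Böhm–Wilking theorem finishes the proof.

## 1. Introduction

Let $\bar M^n(4c)$ be $\mathbb C^n$ if $c=0$, and $\mathbb{CP}^n$ with holomorphic sectional curvature $4c$ if $c>0$. Submanifolds are immersed, connected and without boundary. We write $h$ for the second fundamental form, $S=|h|^2$ and $H=\frac1n|\operatorname{tr}h|$.

**Theorem 1** (Li–Wang [LW, Theorem 1.3]). *Let $M$ be a compact Lagrangian submanifold of $\bar M^n(4c)$, where $n\ge3$ and $c\ge0$. If*
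$$
S\le \frac{3n^2H^2}{n+\frac32}+2c, \tag{1}
$$
*then $M$ is diffeomorphic to a spherical space form. In particular, if $M$ is simply connected, it is diffeomorphic to $\mathbb S^n$.*

Throughout, put
$$
\alpha=\frac6{2n+3},\qquad \kappa=c+\tfrac12\left(\alpha n^2H^2-S\right),
$$
so that (1) says $\kappa\ge0$.

### Previous work

Oprea's improvement [O] of B.-Y. Chen's inequality says that every sectional curvature of $M$ is at least $\kappa$; see also [BDFV]. Li and Wang extended this by a long computation in components, and deduced that $M\times\mathbb R^2$ has nonnegative isotropic curvature. For $n\ge4$ they then applied the Brendle–Schoen classification [BS]. To check its hypotheses and exclude its other alternatives, they used theorems of Aubin, Myers, Seshadri, Micallef–Moore and Micallef–Wang. They treated $n=3$ separately, using [H].

The simplest earlier proof of the curvature estimate that we know is due to Sun and Sun [SS, §3]. They reduce it to $R_{1212}+R_{1234}\ge\kappa$, which they prove by splitting off the trace of $h$ and estimating the remaining components block by block. This shortens the algebra but does not change the global argument.

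For simply connected $M$ with $n\ge4$, homeomorphism to a sphere is known under weaker pinching, by [SS] and, in $\mathbb{CP}^n$, by Cui and Sun [CS]. The result of [SS] gives diffeomorphism for $n=4,5,6$.

### What is new

We estimate the full curvature operator. If $\lambda_1\le\lambda_2\le\cdots$ are its eigenvalues, we prove that
$$
\lambda_1\ge\kappa\quad\text{everywhere},\qquad \lambda_2>\kappa\quad\text{wherever } h\ne0 .
$$
To our knowledge this statement is new. It is stronger than the estimates just described, but it follows from a single identity, (7) below, with no four-frames or splitting of index ranges.

It also removes most of the global argument. We need no isotropic curvature, no classification of borderline cases and no distinction between dimensions. The Brendle–Schoen classification and the five auxiliary theorems are replaced by one earlier, purely intrinsic result. Recall that a curvature operator is *2-positive* if $\lambda_1+\lambda_2>0$.

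**Theorem BW** (Böhm–Wilking [BW, Theorem 1]). *On a compact manifold of dimension $n\ge3$, the normalized Ricci flow evolves a metric with 2-positive curvature operator to a metric of constant positive sectional curvature.*

The cases $n=3$ and $n=4$ are due to Hamilton [H] and H. Chen [C]. Apart from Theorem BW, we use only textbook facts, chiefly the Gauss equation and the formula for curvature under a conformal change.

As a by-product, the constants in (1) can be increased in every dimension (Corollary 4).

## 2. The curvature operator

Fix a point of $M$ and an orthonormal tangent basis $e_1,\dots,e_n$. Since $M$ is Lagrangian, the tensor
$$
\sigma_{ijk}=\langle h(e_i,e_j),Je_k\rangle
$$
is symmetric in all three indices. For any symmetric 3-tensor $\rho$, let $\rho_k$ be the symmetric matrix $(\rho_{ijk})_{i,j}$, and let $\operatorname{tr}\rho$ be the vector with entries $\operatorname{tr}\rho_k$. For matrices we use $\langle X,Y\rangle=\operatorname{tr}(X^TY)$. Thus
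$$
S=\sum_k|\sigma_k|^2,\qquad n^2H^2=|\operatorname{tr}\sigma|^2. \tag{2}
$$

Identify 2-vectors with skew matrices by $a\wedge b=ab^T-ba^T$. The Gauss equation says that the curvature operator is
$$
\mathcal R(X)=cX+\sum_k\sigma_kX\sigma_k. \tag{3}
$$

**Proposition 2.** *Let $\sigma$ be any symmetric 3-tensor on $\mathbb R^n$, $n\ge3$, and define $S$, $H$ and $\mathcal R$ by (2) and (3). Then $\lambda_1\ge\kappa$. If $\sigma\ne0$, then $\lambda_2>\kappa$.*

*Proof.* Fix a skew matrix $X$ with $|X|^2=2$, and put $P=X^TX=-X^2$. The nonzero eigenvalues of $P$ are positive, have even multiplicity and sum to $2$. Hence $0\le P\le I$. Moreover, if $1$ is an eigenvalue, then $P$ is the orthogonal projection onto a plane, and $X=\pm a\wedge b$ for an orthonormal basis $a,b$ of that plane.

**Step 1: a nonnegative form.** On symmetric 3-tensors define
$$
Q(\rho,\rho')=\sum_k\langle\rho_k,\ \rho'_k+X\rho'_kX^T\rangle .
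$$
This bilinear form is symmetric because $X^T=-X$. By (3),
$$
\langle\mathcal R(X),X\rangle=2c-S+Q(\sigma,\sigma). \tag{4}
$$
For a symmetric matrix $A$ we have $|AX|=|XA|$, so
$$
\langle A,XAX^T\rangle=\langle AX,XA\rangle\ge-|XA|^2=-\langle A,PA\rangle .
$$
Therefore
$$
Q(\rho,\rho)\ge\sum_k\langle\rho_k,(I-P)\rho_k\rangle\ge0. \tag{5}
$$

**Step 2: completing the square.** Put
$$
v=\alpha\operatorname{tr}\sigma,\qquad B=(3I+P)^{-1},\qquad
\tau_{ijk}=B_{ij}v_k+B_{ik}v_j+B_{jk}v_i .
$$
The tensor $\tau$ is chosen so that
$$
Q(\rho,\tau)=\langle\operatorname{tr}\rho,v\rangle\qquad\text{for every symmetric 3-tensor }\rho. \tag{6}
$$
To check this, note that $B$ is symmetric and commutes with $X$. Thus $XB$ is skew, and
$$
(X\tau_kX^T)_{ij}=(PB)_{ij}v_k+(XB)_{ik}(Xv)_j+(XB)_{jk}(Xv)_i .
$$
Each of the last two terms is skew in a pair of indices, so it is orthogonal to $\rho$. The three terms of $\tau$ itself pair equally with $\rho$. Hence
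$$
Q(\rho,\tau)=\sum_{i,j,k}\rho_{ijk}\,(3B+PB)_{ij}\,v_k,
$$
and (6) follows from $3B+PB=I$.

Taking $\rho=\sigma$ and $\rho=\tau$ in (6) gives
$$
Q(\sigma,\tau)=\alpha n^2H^2=\tfrac{2n+3}{6}|v|^2,\qquad
Q(\tau,\tau)=(\operatorname{tr}B)|v|^2+2\langle Bv,v\rangle .
$$
Expanding $Q(\sigma-\tau,\sigma-\tau)$ and using (4), we obtain
$$
\boxed{\;\langle\mathcal R(X),X\rangle-2\kappa
=Q(\sigma-\tau,\sigma-\tau)
+\Big(\tfrac{2n-1}{6}-\operatorname{tr}B\Big)|v|^2
+2\big\langle(\tfrac13I-B)v,v\big\rangle .\;} \tag{7}
$$

All three terms on the right are nonnegative. For the first this is (5), and for the third it follows from $P\ge0$. For the second, convexity gives
$$
\frac1{3+p}\le\frac13-\frac p{12}\qquad(0\le p\le1),
$$
with equality only at $p=0$ and $p=1$. Summing over the eigenvalues of $P$ gives $\operatorname{tr}B\le\frac n3-\frac2{12}=\frac{2n-1}6$.

Since $X$ was arbitrary with $|X|^2=2$, this proves $\lambda_1\ge\kappa$.

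**Step 3: equality.** Suppose that $\sigma\ne0$ and $\mathcal R(X)=\kappa X$. We show that $P$ is the projection onto a plane determined by $\sigma$. Then $X$ is determined up to sign, so $\kappa$ has multiplicity at most one, and $\lambda_2>\kappa$.

All three terms in (7) vanish. Put $\rho=\sigma-\tau$. By (5) and transposition,
$$
\rho_k=P\rho_k=\rho_kP\qquad\text{for all }k.
$$

*If $v=0$,* then $\rho=\sigma$. Choose $k$ with $\sigma_k\neq0$. This matrix is symmetric and trace-free, so its rank is at least two. Since $P\sigma_k=\sigma_k$, the matrix $P$ has eigenvalue $1$ and is therefore the projection onto a plane. That plane contains the image of $\sigma_k$, and so equals it.

*If $v\ne0$,* the vanishing of the second term shows that all eigenvalues of $P$ are $0$ or $1$, so $P$ is again the projection onto a plane. The vanishing of the third gives $Bv=\frac13v$, that is, $Pv=0$. Hence $\rho_kv=0$ for all $k$. By the symmetry of $\rho$, this says $\sum_kv_k\rho_k=0$. Therefore
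$$
\sum_kv_k\sigma_k=\sum_kv_k\tau_k=|v|^2B+\tfrac23vv^T .
$$
As $v=\alpha\operatorname{tr}\sigma$, this equation determines $B$, and hence $P$, from $\sigma$. ∎

## 3. Proof of Theorem 1

Under (1) we have $\kappa\ge0$. Proposition 2 then gives $\lambda_1+\lambda_2>0$ wherever $h\ne0$. So Theorem 1 follows from the next lemma.

**Lemma 3.** *Let $M$ be a compact Lagrangian submanifold of $\bar M^n(4c)$, where $n\ge3$ and $c\ge0$. If $\mathcal R$ is 2-positive wherever $h\ne0$, then $M$ is diffeomorphic to a spherical space form.*

*Proof.* Where $h=0$ we have $\mathcal R=c\,\mathrm{Id}$. If $c>0$, the induced metric $g$ is therefore 2-positive everywhere, and Theorem BW applies.

Let $c=0$, so that $\lambda_1+\lambda_2\ge0$ everywhere. Let $x:M\to\mathbb C^n$ be the immersion and put $f=\frac12|x|^2$. Then
$$
\nabla^2f=g+\langle h,x\rangle ,
$$
so the open set $U=\{\nabla^2f>\frac12g\}$ contains every point where $h=0$.

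By the conformal change formula [B, Theorem 1.159], the curvature operator $\mathcal R_t$ of $g_t=e^{-2tf}g$ satisfies
$$
e^{-2tf}\,\mathcal R_t(X)=\mathcal R(X)+t\,(W_tX+XW_t),\qquad
W_t=\nabla^2f+t\left(df\otimes df-\tfrac12|df|^2g\right),
$$
where matrices are taken in a $g$-orthonormal basis.

Since $df$ is bounded, $W_t$ is positive definite throughout $U$ for all small $t>0$. The operator $X\mapsto W_tX+XW_t$ is then positive definite there. Adding a positive definite operator strictly increases $\lambda_1+\lambda_2$, so $\mathcal R_t$ is 2-positive on $U$.

On the compact set $M\setminus U$, the operator $\mathcal R$ is 2-positive. By continuity, so is $\mathcal R_t$ for small $t$.

Thus $g_t$ has 2-positive curvature operator on all of $M$ for small $t>0$, and Theorem BW applies. ∎

This completes the proof of Theorem 1.

## 4. Two complements

Neither is needed for Theorem 1.

**Sharpness of the pointwise bound.** Take $X=e_1\wedge e_2$ and any $v\ne0$ orthogonal to $e_1$ and $e_2$. Define $B$ and $\tau$ as in Step 2, and set $\sigma=\tau$. Then $\alpha\operatorname{tr}\sigma=v$ and all three terms in (7) vanish, so $\lambda_1=\kappa$. Hence $\alpha$ cannot be increased in Proposition 2.

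**Improving the pinching.** The sphere theorem uses only the sum $\lambda_1+\lambda_2$, which leaves room in (1).

**Corollary 4.** *For each $n\ge3$ there is $\varepsilon_n>0$ such that Theorem 1 holds with (1) replaced by*
$$
S\le(1+\varepsilon_n)\left(\frac{3n^2H^2}{n+\frac32}+2c\right).
$$

*Proof.* The quantity $\lambda_1+\lambda_2-2\kappa$ does not depend on $c$. As a function of $\sigma$ it is continuous and homogeneous of degree two, and by Proposition 2 it is positive for $\sigma\neq0$. Let $\varepsilon_n>0$ be its minimum on the unit sphere $\{S=1\}$. Under the stated hypothesis,
$$
\lambda_1+\lambda_2\ \ge\ \alpha n^2H^2+2c-(1-\varepsilon_n)S\ \ge\ \frac{\varepsilon_n^2}{1+\varepsilon_n}\,S .
$$
Now apply Lemma 3. ∎

## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BW] C. Böhm and B. Wilking, Manifolds with positive curvature operators are space forms, *Ann. of Math.* 167 (2008), 1079–1097.

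[BDFV] J. Bolton, F. Dillen, J. Fastenakels and L. Vrancken, A best possible inequality for curvature-like tensor fields, *Math. Inequal. Appl.* 12 (2009), 663–681.

[BS] S. Brendle and R. Schoen, Classification of manifolds with weakly 1/4-pinched curvatures, *Acta Math.* 200 (2008), 1–13.

[C] H. Chen, Pointwise 1/4-pinched 4-manifolds, *Ann. Global Anal. Geom.* 9 (1991), 161–176.

[CS] Q. Cui and L. Sun, A topological sphere theorem for pinched Legendrian submanifolds, arXiv:2610.18293 (2026).

[H] R. S. Hamilton, Three-manifolds with positive Ricci curvature, *J. Differential Geom.* 17 (1982), 255–306.

[LW] H. Li and X. Wang, A differentiable sphere theorem for compact Lagrangian submanifolds in complex Euclidean space and complex projective space, *Comm. Anal. Geom.* 22 (2014); arXiv:1109.1345. Numbering refers to the arXiv version.

[O] T. Oprea, Chen's inequality in the Lagrangian case, *Colloq. Math.* 108 (2007), 163–169; arXiv:math/0511087.

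[SS] J. Sun and L. Sun, Sphere theorems for Lagrangian and Legendrian submanifolds, *Calc. Var. Partial Differential Equations* 59 (2020); arXiv:1810.09445.
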